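\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textbf{\textsf{#1}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Uniqueness of the $\Phi^4_3$ measure]{A short proof of the uniqueness of the $\Phi^4_3$ measure on closed Riemannian $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailleul proved that the $\Phi^4_3$ dynamics on a closed Riemannian $3$-manifold has a unique invariant probability measure. We give a proof that needs no estimate beyond the well-posedness of the dynamics. Letting the initial condition of the solution flow move with time, as in a work of Elworthy \& Li, produces an explicit adapted shift of the noise that steers one solution onto another with probability one. All the transition probabilities are therefore equivalent. The strong Feller property and the exponential convergence to equilibrium follow from the same coupling.
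\end{abstract}

\maketitle

\section{Introduction}
\label{SectionIntro}

Fix a closed Riemannian manifold $M$ of dimension $3$ and a spacetime white noise $\xi$ on $\bbR\times M$, and write $\mcL=\partial_t-\Delta+1$. The stochastic quantization equation
\begin{equation}\label{EqPhi}
\mcL u=-u^3+\xi
\end{equation}
is singular, as its solutions are only distributions. Bailleul, Dang, Ferdinand \& T\^o \cite{BDFT} defined its solution as the limit, when $r\downarrow0$, of the solutions of the classical equations
\begin{equation}\label{EqReg}
\mcL u_r=-u_r^3+c_ru_r+e^{r(\Delta-1)}\xi,
\end{equation}
for some diverging constants $c_r$. They showed that this limit is a Markov process on
$$
E=C^{-1/2-\epsilon}(M),
$$
for $\epsilon>0$ small, and that its semigroup $(\mcP_t)_{t\geq0}$ has an invariant probability measure. One can speak of \emph{the} $\Phi^4_3$ measure of $M$ because of the following theorem of Bailleul \cite{Bailleul}.

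\begin{thm}\label{ThmMain}
There is exactly one probability measure on $C^{-1/2-\epsilon}(M)$ that is invariant under $(\mcP_t)_{t\geq0}$.
\end{thm}

On the flat torus, existence goes back to Mourrat \& Weber \cite{MW}, and uniqueness is obtained by combining the strong Feller property of Hairer \& Mattingly \cite{HM} with the support theorem of Hairer \& Sch\"onbauer \cite{HS}. The more recent uniqueness results \cite{DHYZ,DFT}, set on $\bbR^3$, rely on a contraction that holds for a small coupling constant. On a manifold, the proof of \cite{Bailleul} is a coupling by change of measure in the spirit of Wang \cite{Wang}. A feedback drift of size $\ell$ pulls one solution towards another, and one has to show that it beats the nonlinearity when $\ell$ is large. This takes an $L^\infty$ coming down from infinity estimate, bounds in stronger norms, versions of both for the controlled equation with their dependence on $\ell$, and a refined paraproduct estimate.

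We show here that these estimates can be dispensed with. We use a drift that is read off from the solution flow, and for which the success of the coupling is an identity. Its size never has to be estimated. The proof consists of the implicit function theorem, the chain rule and Girsanov's theorem, and it shows that the measures $\mcP_t(\phi,\cdot)$, $\phi\in E$, are all equivalent.

The main device is not new. Elworthy \& Li \cite[Proposition 3.2 and Section 4]{EL} composed the flow of a stochastic differential equation on a compact manifold with a time-dependent starting point, and removed the resulting drift with Girsanov's theorem, in order to prove integration by parts formulae on path space. For singular equations, Hairer \& Mattingly \cite{HM} turn a small change of the initial condition into a shift of the noise by solving a differential equation in the space of shifts. From \cite{Bailleul} we keep the idea of coupling by a change of measure in the variables of Jagannath \& Perkowski \cite{JP}, but we use none of its results. Our contribution is the observation that Elworthy \& Li's device couples \emph{any} two solutions of \eqref{EqPhi}, and that this settles the uniqueness question.

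Theorem \ref{ThmMain} is proved in Section \ref{SectionUniqueness}, using a standard lemma whose proof is in Appendix \ref{SectionAppendix}. Section \ref{SectionFeller}, which is not needed for Theorem \ref{ThmMain}, recovers the strong Feller property and the exponential convergence obtained in \cite{Bailleul}.

\medskip

\noindent\textbf{Notation and setting --} Fix $0<\eta<\min(\epsilon,1/6)$ and set
$$
V=C^{1+2\eta}(M),\qquad W=C^{-1/2-\eta}(M),\qquad {\bf X}=C^{1-\eta}(M)\times C^{-\eta}(M,TM)\times W^3.
$$
These auxiliary spaces are understood as the closures of the smooth functions for the corresponding H\"older--Besov norms. For $\zeta=(A,B,Z_2,Z_1,Z_0)\in{\bf X}$ and $v\in V$, put
$$
F(\zeta,v)=B\cdot\nabla v-Av^3+Z_2v^2+Z_1v+Z_0.
$$
We write $\zeta+g$ for the tuple in which $Z_0$ is replaced by $Z_0+g$, so that $F(\zeta+g,v)=F(\zeta,v)+g$. Adapted means adapted to the completed filtration $(\mcF_t)$ of $\xi$. The following three facts summarize the construction of the dynamics in \cite{BDFT} (Theorems 1.1 and 1.2, and Section 2), which follows \cite{JP}. They are also the starting point of \cite{Bailleul}, and they are all that the proof of Theorem \ref{ThmMain} uses about \eqref{EqPhi}.

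\begin{itemize}
\item[\textbf{(a)}] \emph{The semigroup.} For $\phi\in E$ and $t>0$, the solution $u_r(t;\phi)$ of \eqref{EqReg} started from $\phi$ converges in probability in $E$ to a limit $u(t;\phi)$. The laws $\mcP_t(\phi,\cdot)$ of the $u(t;\phi)$ form a Markov semigroup, which has at least one invariant probability measure.

\item[\textbf{(b)}] \emph{The change of variable.} There are adapted processes $X_r,Y_r,\widehat\xi_r$, continuous in time and smooth in space, such that the substitution $u=X_r+e^{-3Y_r}v$ gives the algebraic identity
\begin{equation}\label{EqJP}
\mcL u+u^3-c_ru-e^{r(\Delta-1)}\xi=e^{-3Y_r}\big(\mcL v-F(\widehat\xi_r,v)\big).
\end{equation}
For every $T$, the triple $(X_r,Y_r,\widehat\xi_r)$ converges in probability in $C\big([0,T],E\times C^{1-\eta}(M)\times{\bf X}\big)$ to a limit $(X,Y,\widehat\xi\,)$.

\item[\textbf{(c)}] \emph{Pathwise global well-posedness.} Almost surely, for every starting time $a\geq0$ and every initial condition $\psi\in E$, the equation
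\begin{equation}\label{EqV}
\mcL v=F(\widehat\xi,v)
\end{equation}
has a unique global solution in the class of \cite[Section 2]{BDFT}. For $t>a$, its value $v(t)\in V$ depends continuously on $t$, on $\psi$ and on the coefficients. If $\psi\in V$, then $v\in C([a,\infty),V)$.
\end{itemize}

The last sentence of (c) is the usual persistence of regularity: for $\psi\in V$, Picard iteration gives a local solution that is continuous in $V$ at time $a$, and it agrees with $v$ by uniqueness.

Denote by $v(\cdot\,;\phi)$ the solution of \eqref{EqV} started at time $0$ from $e^{3Y(0)}(\phi-X(0))$, and set $v_r(\cdot\,;\phi)=e^{3Y_r}(u_r(\cdot\,;\phi)-X_r)$. By (b) and (c) we have, for $t>0$,
\begin{equation}\label{EqUV}
v_r(t;\phi)\to v(t;\phi)\ \text{ in probability in }V,\qquad u(t;\phi)=X(t)+e^{-3Y(t)}v(t;\phi).
\end{equation}
The values of the constants $c_r$ play no role below. Neither does the normalization of the noise: \cite{BDFT} has $\sqrt2\,\xi$ in place of $\xi$, which only divides our shift of the noise by $\sqrt2$.

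\section{Uniqueness of the invariant measure}
\label{SectionUniqueness}

The idea is easiest to see on an equation $\dot x=b(x)+\xi$ in $\bbR^d$. Join two initial conditions by a segment, and let $x(s,t)$ be the value at time $t$ of the solution started from the point with parameter $s\in[0,1]$, with the same noise for all $s$. The diagonal $z(t)=x(t,t)$ starts on the first solution and ends on the second one at time $1$. By the chain rule,
$$
\dot z=b(z)+\xi+h,\qquad h(t)=(\partial_sx)(t,t).
$$
The shift $h$ is adapted and continuous, so Girsanov's theorem applies after localization.

For the $\Phi^4_3$ dynamics we first let the two solutions run for a while, so that they enter $V$. We then do the same computation on Equation \eqref{EqV}. The only analytic ingredient is the following lemma, in which the equation holds in the sense of distributions.

\begin{lem}\label{LemFlow}
Let $a<T$, and let $\mcU$ be the set of pairs $(\zeta,\psi)\in C([a,T],{\bf X})\times V$ for which the problem
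$$
\mcL v=F(\zeta,v),\qquad v(a)=\psi,
$$
has a solution $v\in C([a,T],V)$. This solution $\mcS(\zeta,\psi)$ is unique, the set $\mcU$ is open, and the map $\mcS:\mcU\to C([a,T],V)$ is $C^1$.
\end{lem}

\begin{thm}\label{ThmEquivalence}
For all $T>0$ and $\phi_1,\phi_2\in E$, the measures $\mcP_T(\phi_1,\cdot)$ and $\mcP_T(\phi_2,\cdot)$ are equivalent.
\end{thm}

\begin{proof}
Set $a=T/2$ and $\psi_i=v(a;\phi_i)$. These are $\mcF_a$-measurable random elements of $V$.

\step{Step 1 -- The coupling.} By (c), almost surely $(\widehat\xi,\psi)\in\mcU$ for all $\psi\in V$. For $s,t\in[a,T]$ we can therefore define
$$
\psi(s)=\psi_1+\frac{s-a}{T-a}\,(\psi_2-\psi_1),\qquad w(s,t)=\mcS\big(\widehat\xi,\psi(s)\big)(t).
$$
By Lemma \ref{LemFlow}, both $w$ and $\partial_sw$ are continuous from $[a,T]^2$ to $V$. Set
$$
z(t)=w(t,t),\qquad g(t)=(\partial_sw)(t,t).
$$
For a smooth function $\varphi$ on $M$, the real function $\langle w(s,t),\varphi\rangle$ has the continuous partial derivatives $\langle\partial_sw,\varphi\rangle$ and $\langle(\Delta-1)w+F(\widehat\xi,w),\varphi\rangle$. The chain rule thus gives $\mcL z=F(\widehat\xi,z)+g$. Moreover $z(a)=\psi_1$ and $z(T)=\mcS(\widehat\xi,\psi_2)(T)=v(T;\phi_2)$. In other words,
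\begin{equation}\label{EqCoupling}
(\widehat\xi+g,\psi_1)\in\mcU\qquad\text{and}\qquad\mcS(\widehat\xi+g,\psi_1)(T)=v(T;\phi_2)\qquad\text{almost surely.}
\end{equation}
Lemma \ref{LemFlow} on the interval $[a,t]$ shows that $w(s,t)$ is a continuous function of $\widehat\xi_{\vert[a,t]}$ and $\psi(s)$. Hence $w(s,t)$ is $\mcF_t$-measurable for every $s$, and so is $g(t)$. The process
$$
h(t)={\bf 1}_{a<t\leq T}\,e^{-3Y(t)}g(t)
$$
is thus predictable. It is almost surely continuous and bounded on $(a,T]\times M$, so its norm $\Vert h\Vert$ in $L^2([0,T]\times M)$ is almost surely finite.

\step{Step 2 -- The drift is a shift of the noise.} Let $u_r^h$ be the solution of \eqref{EqReg} started from $\phi_1$, with $\xi$ replaced by $\xi+h$. We claim that
\begin{equation}\label{EqShift}
u_r^h(T)\to u(T;\phi_2)\quad\text{in probability in $E$, as $r\downarrow0$.}
\end{equation}
Put $v_r^h=e^{3Y_r}(u_r^h-X_r)$, where $X_r$ and $Y_r$ are those of the unshifted noise. As $h$ vanishes up to time $a$, we have $v_r^h(a)=v_r(a;\phi_1)$. The identity \eqref{EqJP} then shows that, on $[a,T]$,
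$$
v_r^h=\mcS\big(\widehat\xi_r+g_r,\,v_r(a;\phi_1)\big),\qquad\text{with}\quad g_r=e^{3Y_r}e^{r(\Delta-1)}\big(e^{-3Y}g\big).
$$
The functions $g_r$ converge to $g$ in probability, uniformly on $[a,T]\times M$, hence in $C([a,T],W)$. By (b) and \eqref{EqUV}, the argument of $\mcS$ therefore converges in probability to $(\widehat\xi+g,\psi_1)$. Since $\mcS$ is continuous on the open set $\mcU$, we get from \eqref{EqCoupling} that $v_r^h(T)\to v(T;\phi_2)$ in probability in $V$. The claim follows from (b) and \eqref{EqUV}.

\step{Step 3 -- The change of measure.} For $\ell>0$, let $h_\ell$ be equal to $h$ until $\int_0^t\Vert h(t')\Vert_{L^2(M)}^2dt'$ reaches $\ell^2$, and to $0$ afterwards. Then $\Vert h_\ell\Vert\leq\ell$, and $h_\ell=h$ on the event $\Omega_\ell=\{\Vert h\Vert<\ell\}$. Define
$$
R_\ell=\exp\Big(-\xi(h_\ell)-\frac12\Vert h_\ell\Vert^2\Big),
$$
where $\xi(h_\ell)$ is an It\^o integral. Novikov's condition holds, so by Girsanov's theorem \cite[Theorem 10.14]{DPZ} the field $\xi+h_\ell$ is a white noise on $[0,T]\times M$ under the probability $R_\ell\,d\bbP$. For fixed $r$, Equation \eqref{EqReg} is solved pathwise, and its solution is a measurable function of the noise. So for every bounded continuous $f\geq0$ on $E$,
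$$
\bbE\big[f(u_r(T;\phi_1))\big]=\bbE\big[R_\ell\,f(u_r^{h_\ell}(T))\big]\geq\bbE\big[R_\ell{\bf 1}_{\Omega_\ell}f(u_r^h(T))\big].
$$
Neither $R_\ell$ nor $\Omega_\ell$ depends on $r$. Letting $r\downarrow0$ and using (a) and \eqref{EqShift}, we obtain
\begin{equation}\label{EqKey}
\mcP_Tf(\phi_1)\geq\bbE\big[R_\ell{\bf 1}_{\Omega_\ell}f(u(T;\phi_2))\big].
\end{equation}
Both sides are integrals of $f$ against finite Borel measures on a metric space. The inequality thus extends to indicators of closed sets by monotone convergence, and to indicators of Borel sets by regularity.

Suppose now that $\mcP_T(\phi_1,N)=0$. As $R_\ell>0$, the inequality \eqref{EqKey} shows that $u(T;\phi_2)\notin N$ almost surely on $\Omega_\ell$. Since $\bbP(\Omega_\ell)\to1$ as $\ell\to\infty$, we get $\mcP_T(\phi_2,N)=0$. We conclude by exchanging $\phi_1$ and $\phi_2$.
\end{proof}

What remains is a classical argument going back to Doob.

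\begin{proof}[Proof of Theorem \ref{ThmMain}]
Existence is part of (a). Suppose that $\mu\neq\nu$ are two invariant probability measures. Write $\mu-\nu=\sigma^+-\sigma^-$, with $\sigma^+$ carried by a Borel set $N$ and $\sigma^-$ by its complement. These two positive measures have the same mass $m>0$. By invariance,
$$
m=(\mu-\nu)(N)=\int\mcP_1(\phi,N)\,\sigma^+(d\phi)-\int\mcP_1(\phi,N)\,\sigma^-(d\phi).
$$
This forces $\mcP_1(\phi,N)=1$ for $\sigma^+$-almost every $\phi$, and $\mcP_1(\phi,N)=0$ for $\sigma^-$-almost every $\phi$, which contradicts Theorem \ref{ThmEquivalence}.
\end{proof}

\section{Strong Feller property}
\label{SectionFeller}

We used \eqref{EqKey} above with $\ell$ large. Using it with $\ell$ small gives continuity in total variation. We write $\Vert\mu-\nu\Vert_{\TV}=\sup_N(\mu(N)-\nu(N))$ for two probability measures.

\begin{cor}\label{CorFeller}
For every $T>0$, the map $\phi\mapsto\mcP_T(\phi,\cdot)$ is continuous in total variation. In particular $\mcP_T$ is strong Feller.
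\end{cor}

\begin{proof}
We have $\bbE[R_\ell]=1$ and $\bbE[R_\ell^2]\leq e^{\ell^2}$. As $1-R_\ell{\bf 1}_{\Omega_\ell}\leq{\bf 1}_{\Omega_\ell^c}+\vert1-R_\ell\vert$, the inequality \eqref{EqKey} for indicator functions gives
$$
\big\Vert\mcP_T(\phi_2,\cdot)-\mcP_T(\phi_1,\cdot)\big\Vert_{\TV}\leq\bbP\big(\Vert h\Vert\geq\ell\big)+\big(e^{\ell^2}-1\big)^{1/2}.
$$
Let $\phi_2$ tend to $\phi_1$ along a sequence. By (c), $\psi_2\to\psi_1$ in $V$ almost surely. The derivative $D_\psi\mcS$ is bounded near $(\widehat\xi,\psi_1)$ and
$$
g(t)=\frac1{T-a}\Big(D_\psi\mcS\big(\widehat\xi,\psi(t)\big)[\psi_2-\psi_1]\Big)(t),
$$
so $\Vert h\Vert\to0$ almost surely. It remains to let $\ell\downarrow0$.
\end{proof}

For the last statement we also use the $L^p$ coming down from infinity estimate of \cite[Section 2]{BDFT}. For $p$ large and finite, it bounds $\Vert v(1;\phi)\Vert_{L^p}$ by an almost surely finite random variable that does not depend on $\phi$.

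\begin{cor}
Let $\mu$ be the invariant probability measure. There is a constant $\gamma<1$ such that $\Vert\mcP_t(\phi,\cdot)-\mu\Vert_{\TV}\leq\gamma^{\lfloor t/2\rfloor}$ for all $\phi\in E$ and $t\geq0$.
\end{cor}

\begin{proof}
The space $L^p(M)$ embeds compactly in $E$ for $p\geq6$. The above bound, the formula \eqref{EqUV} and the tightness of the law of $X(1)$ thus provide a compact set $K\subset E$ such that $\mcP_1(\phi,K)\geq1/2$ for all $\phi\in E$. The function $\Vert\mcP_1(\phi_1,\cdot)-\mcP_1(\phi_2,\cdot)\Vert_{\TV}$ is continuous by Corollary \ref{CorFeller}, and strictly less than $1$ by Theorem \ref{ThmEquivalence}. It is therefore at most $1-\delta$ on $K\times K$, for some $\delta>0$. Integrating it against $\mcP_1(\phi,d\phi_1)\mcP_1(\widetilde\phi,d\phi_2)$ gives
$$
\big\Vert\mcP_2(\phi,\cdot)-\mcP_2(\widetilde\phi,\cdot)\big\Vert_{\TV}\leq\gamma:=1-\delta/4\qquad(\phi,\widetilde\phi\in E).
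$$
So $\mcP_2$ contracts the total variation distance by the factor $\gamma$, and the result follows by iteration.
\end{proof}

\appendix
\section{An elementary differentiability result}
\label{SectionAppendix}

We prove Lemma \ref{LemFlow} from two classical properties of H\"older--Besov spaces; see \cite[Section 2]{JP} for the torus and \cite{Companion} for closed manifolds. First, the product is continuous from $C^\alpha\times C^\beta$ to $C^{\alpha\wedge\beta}$ when $\alpha+\beta>0$ and $\alpha,\beta\neq0$. Hence $F$ is a continuous polynomial map from ${\bf X}\times V$ to $W$. Second, the heat semigroup is strongly continuous on $V$ and satisfies
$$
\big\Vert e^{t(\Delta-1)}\big\Vert_{W\to V}\lesssim t^{-\theta},\qquad\theta=\frac34+\frac{3\eta}2<1.
$$

\begin{proof}[Proof of Lemma \ref{LemFlow}]
Write ${\bf V}=C([a,T],V)$. Testing against the eigenfunctions of $\Delta$ shows that $v\in{\bf V}$ is a solution if and only if $v=\Gamma(\zeta,\psi,v)$, where
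$$
\Gamma(\zeta,\psi,v)(t)=e^{(t-a)(\Delta-1)}\psi+\int_a^te^{(t-s)(\Delta-1)}F\big(\zeta(s),v(s)\big)\,ds.
$$
By the two properties above, $\Gamma$ is a continuous polynomial map from $C([a,T],{\bf X})\times V\times{\bf V}$ to ${\bf V}$. In particular it is $C^1$.

For a continuous family $(L(s))_{a\leq s\leq T}$ of bounded operators from $V$ to $W$, define an operator on ${\bf V}$ by
$$
(K_Ly)(t)=\int_a^te^{(t-s)(\Delta-1)}L(s)y(s)\,ds.
$$
For the equivalent norm $\sup_te^{-\lambda t}\Vert y(t)\Vert_V$ on ${\bf V}$, the norm of $K_L$ is at most a constant multiple of
$$
\sup_s\Vert L(s)\Vert\int_0^\infty e^{-\lambda t}\,t^{-\theta}\,dt,
$$
which goes to $0$ as $\lambda\to\infty$. So $\mathrm{Id}-K_L$ is always invertible.

If $v$ and $\widetilde v$ are two solutions with the same data, then $v-\widetilde v=K_L(v-\widetilde v)$ with
$$
L=\int_0^1D_vF\big(\zeta,\widetilde v+\rho(v-\widetilde v)\big)\,d\rho,
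$$
so $v=\widetilde v$. Next, $D_v\Gamma(\zeta,\psi,v)=K_L$ with $L=D_vF(\zeta,v)$, so $\mathrm{Id}-D_v\Gamma$ is invertible. The implicit function theorem then gives a solution for all data near any given point of $\mcU$, and this solution is a $C^1$ function of the data. By uniqueness it is $\mcS$.
\end{proof}

\end{document}
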